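\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\meas}{\mathfrak m}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Test}{\mathrm{Test}^\infty}
\newcommand{\Testc}{\mathrm{Test}^\infty_c}
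\newcommand{\D}{\mathscr D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Weyl's Lemma on $RCD(K,\infty)$ Spaces]{The Sharp Form of Weyl's Lemma on $RCD(K,\infty)$ Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peng, Zhang and Zhu proved Weyl's lemma for $L^1_{\rm loc}$ functions on $RCD(K,N)$ spaces with $N<\infty$. We prove it for distributions of any order on all locally compact $RCD(K,\infty)$ spaces. On an arbitrary $RCD(K,\infty)$ space, we prove it for $L^p_{\rm loc}$ functions with $p>1$ and for their iterated Laplacians. For $p=1$, it holds at a point if and only if there are cut-off functions with bounded Laplacian at that point. Gaussian examples show that such cut-off functions need not exist, and that the condition $p>1$ cannot be replaced by any weaker Orlicz condition.
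\end{abstract}

\maketitle

\section{Introduction}

Weyl's lemma asserts that the Laplace equation has no generalized solutions besides the classical ones. Its definitive form reads as follows.

\begin{theorem}[Weyl \cite{Wey40}, Schwartz \cite{Sch50}]
If a distribution $T$ on an open set $\Omega\subset\R^n$ satisfies $T(\Delta\phi)=0$ for all $\phi\in C_c^\infty(\Omega)$, then $T$ is given by a smooth function.
\end{theorem}

In more general settings, results of this type are usually deduced from the short time behavior of the heat kernel. This was done by Kusuoka--Stroock \cite{KS85} for degenerate diffusions, by Bendikov--Saloff-Coste \cite{BSC06} on infinite dimensional compact groups, and by Hou--Saloff-Coste \cite{HSC20} for weak solutions on Dirichlet spaces under ultracontractivity assumptions. Rogers--Strichartz \cite{RS10} developed a theory of distributions on fractals. Without local compactness the classical theory can break down: Goodman \cite{Goo72} found a discontinuous harmonic function on a Wiener space, and Bass--Gordina \cite{BG12} disproved the elliptic Harnack inequality for some infinite dimensional diffusions.

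This paper deals with $RCD(K,N)$ spaces, that is, metric measure spaces $(X,d,\meas)$ with linear heat flow, Ricci curvature at least $K\in\R$ and dimension at most $N\in[1,\infty]$ in a synthetic sense (see \cite{Stu06,AGS14,AGMR15,GP20}). The largest class is $RCD(K,\infty)$. Besides the finite dimensional spaces, it contains compact spaces such as the Hilbert cube $\prod_i[0,2^{-i}]\subset\ell^2$, and spaces which are nowhere locally compact, such as $\ell^2$ with a Gaussian measure.

We fix some notation. For an open set $\Omega\subset X$, we write $A\Subset\Omega$ if $A$ is bounded and $d(A,X\setminus\Omega)>0$. A function is in $L^p_{\rm loc}(\Omega)$ if it is in $L^p(A)$ for all Borel sets $A\Subset\Omega$. Following \cite{GP20}, put
\[
\Test(X):=\big\{\phi\in D(\Delta)\cap L^\infty(X):\ |\nabla\phi|\in L^\infty(X),\ \Delta\phi\in L^\infty(X)\cap W^{1,2}(X)\big\}.
\]
The spaces $\Testc(\Omega)$ and $\Lip_c(\Omega)$ consist of the test functions, respectively the Lipschitz functions, with $\supp\phi\Subset\Omega$. We call $u$ \emph{locally Lipschitz} if it is Lipschitz on some ball around each point. We say that $u\in W^{1,2}_{\rm loc}(\Omega)$ is a \emph{weak solution} of $\Delta u=f$ if each point lies in a ball $B\subset\Omega$ on which $u$ agrees with a function in $W^{1,2}(X)$ and
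\begin{equation}\label{eq:weak}
-\int_B\ip{\nabla u}{\nabla\phi}\dm=\int_Bf\phi\dm,\qquad\forall\phi\in\Lip_c(B).
\end{equation}
A locally compact $RCD(K,\infty)$ space is proper, since it is a complete length space. On such a space all these notions have their usual meaning.

\begin{definition}[cf.\ \cite{PZZ22}]
We call $u\in L^1_{\rm loc}(\Omega)$ \emph{very weakly harmonic} if $\int_\Omega u\Delta\phi\dm=0$ for all $\phi\in\Testc(\Omega)$.
\end{definition}

Only nonnegative $\phi$ are used in \cite{PZZ22}. On a locally compact space this makes no difference, as one can add to $\phi$ a multiple of a cut-off function. Our starting point is the following result.

\begin{theorem}[Peng--Zhang--Zhu \cite{PZZ22}]\label{thm:PZZ}
On an $RCD(K,N)$ space with $N<\infty$, very weakly harmonic functions are locally Lipschitz.
\end{theorem}

Related notions of subharmonicity were later studied by Gigli--Mondino--Semola \cite{GMS24} and G\"uneysu--Pigola--Stollmann--Veronelli \cite{GPSV23}, in frameworks which cover $RCD(K,N)$ spaces with $N<\infty$.

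The proof of Theorem \ref{thm:PZZ} uses volume doubling, Gaussian bounds for the heat kernel, and cut-off functions in $\Testc$. For $N=\infty$ the first two tools are lost. The third is available on locally compact spaces \cite{AMS16}, but Brena--Gigli--Honda--Zhu \cite[Section 3]{BGHZ23} point out that its existence in general is unclear. To pass from functions to distributions there is a further obstacle, even for $N<\infty$: one needs test functions to which all powers of $\Delta$ apply, and this property need not survive multiplication by a cut-off function.

\begin{definition}
Put $\|\phi\|_{k,q}:=\sum_{j=0}^k\|\Delta^j\phi\|_{L^q(X)}$. Let $\D(\Omega)$ be the space of $\phi\in\bigcap_kD(\Delta^k)$ with $\supp\phi\Subset\Omega$ and $\|\phi\|_{k,q}<\infty$ for all $k$ and all $q\in[2,\infty)$. Let $\D_b(\Omega)$ be the subspace on which all the norms $\|\cdot\|_{k,\infty}$ are finite.

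A linear functional $T$ on $\D(\Omega)$ belongs to $\D'(\Omega)$ if for each closed $Q\Subset\Omega$ there are $C$, $k$ and $q\in[2,\infty)$ such that
\[
|T(\phi)|\le C\|\phi\|_{k,q}\qquad\text{whenever }\supp\phi\subset Q.
\]
The space $\D_b'(\Omega)$ is defined in the same way, with $\D_b(\Omega)$ and $q=\infty$. In both cases $\Delta T(\phi):=T(\Delta\phi)$, and $T$ is \emph{given by} a function $u$ if $T(\phi)=\int u\phi\dm$ for all $\phi$.
\end{definition}

Thus $\D'(\Omega)$ contains $L^p_{\rm loc}(\Omega)$ for every $p>1$, while $\D'_b(\Omega)$ contains $L^1_{\rm loc}(\Omega)$ and all finite measures. Both spaces are stable under $\Delta$. Our main result is the following.

\begin{theorem}[Weyl's lemma]\label{thm:main}
Let $\Omega$ be an open subset of an $RCD(K,\infty)$ space $(X,d,\meas)$. Assume that either
\begin{enumerate}
\item $T\in\D'(\Omega)$, for example $T\in L^p_{\rm loc}(\Omega)$ with $p>1$; or
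\item $X$ is locally compact and $T\in\D'_b(\Omega)$, for example $T\in L^1_{\rm loc}(\Omega)$.
\end{enumerate}
If $\Delta T=0$, then $T$ is given by a locally Lipschitz weak solution of $\Delta u=0$.
\end{theorem}

\begin{remark}
We have $\D_b(\Omega)\subset\Testc(\Omega)$, see Section \ref{sec:pre}. So case (2) extends Theorem \ref{thm:PZZ} both to $N=\infty$ and to distributions of arbitrary order. The conclusion cannot be improved to the continuity of $|\nabla u|$, even on Alexandrov surfaces \cite{DPNZ23}.
\end{remark}

The same proof applies to Poisson equations, and extends \cite[Corollary 1.5]{PZZ22}.

\begin{corollary}\label{cor:poisson}
In either case of Theorem \ref{thm:main}, suppose instead that $\Delta T=f\in L^2_{\rm loc}(\Omega)$. Then $T$ is given by a weak solution $u\in W^{1,2}_{\rm loc}(\Omega)$ of $\Delta u=f$. If $f\in L^\infty_{\rm loc}(\Omega)$, then $u$ is locally Lipschitz.
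\end{corollary}

There remains the case $p=1$ on spaces which are not locally compact. Here we have an exact criterion. For a ball $B$, let $\mathcal H^+(B)$ be the set of $u\in W^{1,2}(X)$ which are nonnegative on $B$ and satisfy \eqref{eq:weak} with $f=0$.

\begin{theorem}\label{thm:criterion}
For a point $x$ of an $RCD(K,\infty)$ space, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $R>0$ there is $\eta\in\Testc(B_R(x))$ with $\eta(x)\ne0$.
\item[(b)] Every very weakly harmonic $L^1_{\rm loc}$ function on an open neighborhood of $x$ has a Lipschitz representative near $x$.
\item[(c)] For every $R>0$, if an increasing sequence in $\mathcal H^+(B_R(x))$ is bounded in $L^1(B_R(x))$, then its limit is in $L^p$ near $x$ for some $p>1$.
\end{enumerate}
\end{theorem}

These conditions can fail. In fact, no integrability between $L^1$ and $\bigcup_{p>1}L^p$ suffices in general.

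\begin{theorem}\label{thm:gauss}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\Phi(0)=0$ and
\begin{equation}\label{eq:Phi}
\liminf_{s\to\infty}\frac{\log\Phi(s)}{\log s}=1.
\end{equation}
Let $B$ be the open unit ball of $\ell^2$. There are a Gaussian measure $\meas$, which makes $\ell^2$ an $RCD(1,\infty)$ space, and an increasing sequence in $\mathcal H^+(B)$ whose limit $u$ has the following properties:
\begin{enumerate}
\item[(i)] $u\in L^1(B)$ and $\Phi(u)\in L^1(B)$;
\item[(ii)] $\int_Bu\Delta\phi\dm=0$ for every $\phi\in D(\Delta)$ with $\supp\phi\Subset B$ and $u\Delta\phi\in L^1(B)$;
\item[(iii)] $u$ is essentially unbounded on every nonempty open subset of $B$.
\end{enumerate}
\end{theorem}

If the lower limit in \eqref{eq:Phi} is larger than $1$, then $\Phi(|u|)\in L^1_{\rm loc}$ implies $u\in L^p_{\rm loc}$ for some $p>1$. Hence Theorems \ref{thm:main} and \ref{thm:gauss} determine exactly the Orlicz classes in which Weyl's lemma holds on all $RCD(K,\infty)$ spaces. By (ii), another choice of test functions would not help. By Theorem \ref{thm:criterion}, condition (a) fails at every point of $B$, so the cut-off functions discussed in \cite{BGHZ23} do not exist in general.

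Finally, condition (a) is not local compactness in disguise.

\begin{proposition}\label{prop:cone}
There is an $RCD(0,\infty)$ space in which no point has a compact neighborhood, and in which every point satisfies the conditions of Theorem \ref{thm:criterion}.
\end{proposition}

As in \cite{PZZ22}, we regularize $T$ by the heat flow. In place of multiplication by a cut-off function, we smooth and truncate alternately, infinitely many times. This device comes from the construction of bump functions on fractals by Rogers--Strichartz--Teplyaev \cite{RST09}; we need a quantitative version which uses no heat kernel bounds. It shows that the Laplacian of the regularization at time $t$ is $O(e^{-c/t})$ in an integral norm. Wang's Harnack inequality \cite{Wan97,Li16} turns this into a Lipschitz bound on a ball of radius $r$, with a loss of $e^{Cr^2/t}$. For small $r$ the gain exceeds the loss.

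\medskip
\textbf{Organization of the paper.} Section \ref{sec:pre} collects facts on the heat flow. Theorem \ref{thm:main} and Corollary \ref{cor:poisson} are proved in Section \ref{sec:weyl}, and Theorem \ref{thm:criterion} in Section \ref{sec:L1}. Sections \ref{sec:gauss} and \ref{sec:cone} contain the examples for Theorem \ref{thm:gauss} and Proposition \ref{prop:cone}.

\section{Preliminaries}\label{sec:pre}

From now on $(X,d,\meas)$ is an $RCD(K,\infty)$ space. In particular, $(X,d)$ is complete and separable, and $\meas$ has full support and is finite on bounded sets. We write $\|\cdot\|_q$ for the norm of $L^q(X)$, and
\[
\|v\|_{\Lip(A)}:=\sup_A|v|+\Lip(v|_A).
\]
The positive constants $C$ and $c$ may change from line to line.

We use the following facts from \cite{AGS14,AGMR15}. The heat flow $P_t=e^{t\Delta}$ is a symmetric semigroup of contractions on each $L^q(X)$, $1\le q\le\infty$. For every $x\in X$ and $t>0$ there is a probability measure $\mu_{t,x}\ll\meas$ such that $P_th(x)=\int h\,d\mu_{t,x}$, and we always use this pointwise version of the semigroup. Moreover,
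\begin{equation}\label{eq:W2}
W_2(\mu_{t,x},\mu_{t,y})\le e^{-Kt}d(x,y),\qquad\lim_{t\to0}W_2(\mu_{t,x},\delta_x)=0,
\end{equation}
and
\begin{equation}\label{eq:LinfLip}
\Lip(P_th)\le C_Kt^{-1/2}\|h\|_\infty,\qquad0<t\le3.
\end{equation}
If $h$ is Lipschitz, then \eqref{eq:W2} gives $\Lip(P_th)\le e^{-Kt}\Lip(h)$, and $P_th\to h$ uniformly on compact sets as $t\to0$. By \eqref{eq:LinfLip} and the formula $\phi=P_1\phi-\int_0^1P_t\Delta\phi\,dt$, a bounded function $\phi\in D(\Delta)$ with bounded Laplacian is Lipschitz. Hence $\D_b(\Omega)\subset\Testc(\Omega)$.

The Laplacian is local: $\supp\Delta\phi\subset\supp\phi$. If $\phi\in\Test(X)$ and $\chi\in C^\infty(\R)$ with $\chi(0)=0$, then $\chi(\phi)\in\Test(X)$ and $\Delta\chi(\phi)=\chi'(\phi)\Delta\phi+\chi''(\phi)|\nabla\phi|^2$ (see \cite{Sav14,GP20}). We identify test functions with their Lipschitz representatives. Note also that
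\begin{equation}\label{eq:average}
\int_{t_1}^{t_2}P_t\zeta\,dt\in\Test(X),\qquad\forall\zeta\in\Lip_c(X),\quad0\le t_1<t_2,
\end{equation}
since the Laplacian of this function is $P_{t_2}\zeta-P_{t_1}\zeta$.

Wang's Harnack inequality \cite{Wan97} was proved on $RCD(K,\infty)$ spaces by H.~Li \cite[Theorem 3.1]{Li16}. It states that, for Borel functions $h\ge0$ and $p>1$,
\[
(P_th(x))^p\le P_t(h^p)(y)\exp\Big(\frac{pK\,d^2(x,y)}{2(p-1)(e^{2Kt}-1)}\Big),\qquad\forall x,y\in X,\ t>0.
\]
Thus there is $\Lambda=\Lambda(K)$ such that
\begin{equation}\label{eq:harnack}
(P_th(x))^{1+\eps}\le P_t(h^{1+\eps})(y)\exp\Big(\frac{\Lambda d^2(x,y)}{\eps t}\Big),\qquad0<\eps\le1,\quad0<t\le3.
\end{equation}
In the next lemma it is important that $s$ may be close to $1$.

\begin{lemma}\label{lem:lip}
Let $1<s\le2$. There is $C_0=C_0(K,s)$ such that, for every ball $B=B_r(x_0)$, every $h\in L^2(X)$ and $0<t\le3$,
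\[
\|P_th\|_{\Lip(B)}\le\frac{C_0}{\sqrt t}\,e^{C_0r^2/t}\Big(\fint_BP_t(|h|^s)\dm\Big)^{1/s}.
\]
In particular, for every bounded set $Q$,
\begin{equation}\label{eq:L2Lip}
\|P_th\|_{\Lip(Q)}\le C_Qe^{C_Q/t}\|h\|_2,\qquad0<t\le3.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $h\ge0$. Put $\sigma:=\sqrt s$. Apply \eqref{eq:harnack} to $h^\sigma$ with $1+\eps=\sigma$, and average over $y\in B$. This gives $P_t(h^\sigma)\le M^\sigma$ on $B$, where
\[
M^s:=\exp\Big(\frac{4\Lambda r^2}{(\sigma-1)t}\Big)\fint_BP_t(h^s)\dm .
\]
By homogeneity we may assume $M=1$. Then $F:=P_th$ satisfies $0\le F\le1$ on $B$.

Let $x\ne y$ be points of $B$, and now put $\eps:=d(x,y)/\sqrt t$ and $\vartheta:=\eps/(\sigma-1)$. If $\vartheta\ge1$, then $F(x)-F(y)\le\vartheta$. If $\vartheta<1$, then $h^{1+\eps}=h^{1-\vartheta}(h^\sigma)^\vartheta\le h+\vartheta h^\sigma$. Since $a-a^{1+\eps}\le\eps$ for $a\in[0,1]$, we get from \eqref{eq:harnack} that
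\[
F(x)-\eps\le F(x)^{1+\eps}\le e^{\Lambda\eps}\big(F(y)+\vartheta\big)\le F(y)+C(K,s)\eps .
\]
In both cases $F(x)-F(y)\le C(K,s)d(x,y)/\sqrt t$, which proves the first assertion. For the second, take $s=2$ and $B\supset Q$.
\end{proof}

The last part of the following lemma is due to Ambrosio--Mondino--Savar\'e \cite[Lemma 6.7]{AMS16}.

\begin{lemma}\label{lem:cutoff}
Let $O$ be open, let $F\Subset O$ be closed, and let $A\subset F$. Suppose that some $\psi\in\Test(X)$ satisfies $\psi\ge2/3$ on $A$ and $\psi\le1/3$ on $O\setminus F$. Then there is $\eta\in\Test(X)$ with $0\le\eta\le1$, $\eta=1$ on $A$ and $\supp\eta\subset F$.

If $X$ is locally compact, then for every $A\Subset\Omega$ there is $\eta\in\Testc(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $A$.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Then $\psi_1:=\chi(\psi)\in\Test(X)$ vanishes on $O\setminus F$. Take $\zeta\in\Lip_c(O)$ with $\zeta=1$ near $F$, and put $\eta:=\zeta\psi_1$. Both $\psi_1$ and $|\nabla\psi_1|$ vanish a.e.\ on $\{|\nabla\zeta|\ne0\}$. Hence, for $h\in W^{1,2}(X)$,
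\[
\int\ip{\nabla\eta}{\nabla h}\dm=\int\ip{\nabla\psi_1}{\nabla(\zeta h)}\dm=-\int h\,\zeta\Delta\psi_1\dm .
\]
So $\Delta\eta=\zeta\Delta\psi_1\in L^\infty\cap W^{1,2}$, and $\eta$ has the required properties.

For the last part, take $\zeta_0\in\Lip_c(\Omega)$ equal to $1$ on $A$, put $F:=\supp\zeta_0$, and let $O$ be a large ball. As $\overline O$ is compact, $\psi:=t^{-1}\int_0^tP_s\zeta_0\,ds$ is uniformly close to $\zeta_0$ on $O$ for small $t$.
\end{proof}

\section{Weyl's lemma for distributions}\label{sec:weyl}

We treat two cases at the same time. In both, a \emph{cut-off} is a function $\eta:X\to[0,1]$ in the class indicated.
\begin{itemize}
\item \emph{Case I:} $2\le q<\infty$, cut-offs belong to $\Lip_c(X)$, $\mathscr L:=\bigcap_{2\le r<\infty}L^r(X)$, and $\mathscr T(\Omega):=\D(\Omega)$.
\item \emph{Case II:} $q=\infty$, cut-offs belong to $\Testc(X)$, $\mathscr L:=L^2(X)\cap L^\infty(X)$, and $\mathscr T(\Omega):=\D_b(\Omega)$.
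\end{itemize}
Local compactness is not assumed in Case II. Let $p\in[1,2]$ be the exponent conjugate to $q$, and put
\[
\mathscr S:=\Big\{\phi\in\bigcap_kD(\Delta^k):\ \Delta^k\phi\in\mathscr L\text{ for all }k\ge0\Big\}.
\]
Thus $\mathscr T(\Omega)=\{\phi\in\mathscr S:\supp\phi\Subset\Omega\}$. We start with an estimate of Davies--Gaffney type.

\begin{lemma}\label{lem:gaffney}
Let $\eta$ be a cut-off. There is $c=c(\eta,q)>0$ such that, for $0\le b<a\le1$, $t>0$ and every $g\in L^\infty(X)$ vanishing outside $\{\eta>a\}$,
\[
\|P_tg\|_{L^q(\{\eta\le b\})}\le2e^{-c(a-b)^2/t}\|g\|_q .
\]
\end{lemma}

\begin{proof}
Let $L\ge1$ be a bound for $|\nabla\eta|$, and in Case II also for $|\Delta\eta|$. Given $t$, put $\alpha:=(a-b)/(2L^2t)$.

The function $E(\tau):=\int e^{-2\alpha\eta}(P_\tau g)^2\dm$ satisfies
\[
E'(\tau)=\int e^{-2\alpha\eta}\big(-2|\nabla P_\tau g|^2+4\alpha P_\tau g\,\ip{\nabla\eta}{\nabla P_\tau g}\big)\dm\le2\alpha^2L^2E(\tau).
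\]
This proves the estimate for $q=2$, with the factor $e^{\alpha^2L^2t-\alpha(a-b)}=e^{-(a-b)^2/(4L^2t)}$. Interpolation with the contraction property in $L^\infty$ settles Case I.

In Case II, we have $\Delta(e^{\alpha\eta}-1)\le\beta e^{\alpha\eta}$ with $\beta:=\alpha^2L^2+\alpha L$. So $P_\tau e^{\alpha\eta}\le e^{\alpha\eta}+\beta\int_0^\tau P_se^{\alpha\eta}\,ds$, and Gronwall's lemma gives $P_te^{\alpha\eta}\le e^{\beta t}e^{\alpha\eta}$. Since $|g|\le\|g\|_\infty e^{\alpha(\eta-a)}$, we obtain on $\{\eta\le b\}$
\[
|P_tg|\le e^{\beta t-\alpha(a-b)}\|g\|_\infty\le e^{1/2}e^{-(a-b)^2/(4L^2t)}\|g\|_\infty.\qedhere
\]
\end{proof}

We have no analyticity of the heat flow on $L^\infty$ at our disposal, so we mollify in time. For $\theta\in C_c^\infty((1,3))$ put
\[
P_t^\theta g:=\int\theta(\lambda)P_{\lambda t}g\,d\lambda .
\]
Integration by parts gives
\begin{equation}\label{eq:mollify}
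\Delta^jP_t^\theta g=(-t)^{-j}P_t^{\theta^{(j)}}g .
\end{equation}
Hence $P_t^\theta$ maps $\mathscr L$ into $\mathscr S$.

Let $\xi_0,\xi_1,\dots$ be independent and uniformly distributed on $[1,2]$. The characteristic function of $\sum_{n\ge0}8^{-n}\xi_n$ decays faster than any power. So this sum has a smooth density $\kappa$, supported in $[8/7,16/7]$. Put
\[
H_t:=P_t^\kappa,\qquad A_t:=\int_1^2P_{\lambda t}\,d\lambda .
\]
By construction and by \eqref{eq:mollify},
\begin{equation}\label{eq:H}
H_t=H_{t/8}A_t,\qquad\|H_tg\|_{k,q}\le C_kt^{-k}\|g\|_q\quad(0<t\le1).
\end{equation}

The next lemma replaces multiplication by a cut-off function. The iteration is modeled on \cite[Section 2]{RST09}.

\begin{lemma}\label{lem:truncate}
Let $\eta$ be a cut-off, let $0<t\le1$, and let $g\in L^\infty(X)$ vanish outside $\{\eta>1/2\}$. There is $S_tg\in\mathscr S$ with $\supp S_tg\subset\{\eta\ge1/4\}$, $\|S_tg\|_\infty\le\|g\|_\infty$ and
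\begin{equation}\label{eq:truncate}
\|H_tg-S_tg\|_{k,q}\le Ce^{-c/t}\|g\|_q,\qquad k=0,1,2,\dots,
\end{equation}
where $C,c$ depend only on $\eta,k,q$. The same function satisfies \eqref{eq:truncate} with $q$ replaced by any exponent in $[2,\infty)$.
\end{lemma}

\begin{proof}
Put $a_n:=\frac14+2^{-n-2}$ and $t_n:=8^{-n}t$. Define
\[
g_0:=g,\qquad g_{n+1}:=\one_{\{\eta>a_{n+1}\}}A_{t_n}g_n,\qquad e_n:=A_{t_n}g_n-g_{n+1}.
\]
The function $g_n$ vanishes outside $\{\eta>a_n\}$, and none of its Lebesgue norms exceeds that of $g$. Since $(a_n-a_{n+1})^2/(2t_n)=2^n/(128t)$, Lemma \ref{lem:gaffney} gives
\[
\|e_n\|_q\le2e^{-c2^n/t}\|g\|_q .
\]
By \eqref{eq:H}, we have $H_{t_n}g_n=H_{t_{n+1}}g_{n+1}+H_{t_{n+1}}e_n$. Therefore
\[
H_{t_l}g_l=H_tg-\sum_{n<l}H_{t_{n+1}}e_n,
\]
and
\[
\sum_{n\ge0}\|H_{t_{n+1}}e_n\|_{k,q}\le C\sum_{n\ge0}\Big(\frac{8^{n+1}}t\Big)^ke^{-c2^n/t}\|g\|_q\le Ce^{-c/(2t)}\|g\|_q .
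\]
As $\eta$ is Lipschitz, this also holds for every exponent in $[2,\infty)$. Since $\Delta$ is closed, $S_tg:=\lim_lH_{t_l}g_l$ belongs to $\mathscr S$ and satisfies \eqref{eq:truncate}. Clearly $\|S_tg\|_\infty\le\|g\|_\infty$.

Each $g_l$ vanishes outside $\{\eta>1/4\}$. By Lemma \ref{lem:gaffney}, $H_{t_l}g_l\to0$ in $L^2(\{\eta\le b\})$ for every $b<1/4$. Hence $S_tg=0$ a.e.\ on $\{\eta<1/4\}$.
\end{proof}

As a first consequence, there are enough test functions.

\begin{lemma}\label{lem:dense}
Let $U\subset O$ be open sets, and suppose that some cut-off $\eta$ with $\supp\eta\Subset O$ equals $1$ on $U$.
\begin{enumerate}
\item If $v\in L^1(O)$ and $\int v\phi\dm=0$ for all bounded $\phi\in\mathscr T(O)$, then $v=0$ a.e.\ in $U$.
\item If $v\in W^{1,2}(X)$, $f\in L^2(O)$ and $\int v\Delta\phi\dm=\int f\phi\dm$ for all $\phi\in\mathscr T(O)$, then $-\int\ip{\nabla v}{\nabla g}\dm=\int fg\dm$ for all $g\in\Lip_c(U)$.
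\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in L^\infty(X)$ vanish outside $U$. The functions $S_tg\in\mathscr T(O)$ are uniformly bounded, and $\|H_tg-S_tg\|_{1,2}\to0$ as $t\to0$. Hence $S_tg\to g$ in $L^2(X)$, and also in $W^{1,2}(X)$ if $g\in\Lip_c(U)$. Both assertions follow by taking $\phi=S_tg$, the first with the help of dominated convergence.
\end{proof}

Put $\kappa_0:=\int\kappa(\lambda)\lambda^{-1}d\lambda$ and
\[
Gf:=\kappa_0^{-1}\int_0^1H_tf\,dt,\qquad f\in L^2(X).
\]
We have $Gf\in W^{1,2}(X)$, because $\||\nabla P_tf|\|_2\le t^{-1/2}\|f\|_2$. If $f$ is also bounded, then $Gf$ is Lipschitz by \eqref{eq:LinfLip}. The main step is the following representation.

\begin{proposition}\label{prop:key}
Let $\eta$ be a cut-off, $Q:=\supp\eta$ and $V:=\{\eta>3/4\}$. Let $f\in L^2(X)$ vanish outside $Q$. Let $T$ be a linear functional on $\mathscr S_Q:=\{\phi\in\mathscr S:\supp\phi\subset Q\}$ such that, for some $C$ and $k$,
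\[
|T(\phi)|\le C\|\phi\|_{k,q}\quad\text{and}\quad T(\Delta\phi)=\int f\phi\dm,\qquad\forall\phi\in\mathscr S_Q.
\]
Then there is a locally Lipschitz function $u_0\in L^p(V)$ such that
\[
T(\phi)=\int_V(u_0-Gf)\phi\dm,\qquad\forall\phi\in\mathscr T(V).
\]
\end{proposition}

\begin{proof}
Throughout the proof $0<t\le1$, and the constants do not depend on $t$. By the locality of $\Delta$ and the Hahn--Banach theorem, we extend $T$ to $\mathscr S$ so that
\[
|T(\phi)|\le C\sum_{j\le k}\|\Delta^j\phi\|_{L^q(Q)}.
\]
By \eqref{eq:mollify} and \eqref{eq:L2Lip}, for $\theta\in C_c^\infty((1,3))$ and $g\in\mathscr L$,
\begin{equation}\label{eq:Tbound}
|T(P_t^\theta g)|\le C\|\theta\|_{C^k}\,t^{-k}\min\big\{\|g\|_q,\ e^{C/t}\|g\|_2\big\}.
\end{equation}
Recall that $\Delta H_t=-t^{-1}P_t^{\kappa'}$, and note that $f\in L^p(X)$. So there is a unique $w_t\in L^2(X)$ with
\begin{equation}\label{eq:w}
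\int w_tg\dm=T(\Delta H_tg)-\int fH_tg\dm,\qquad\forall g\in\mathscr L,
\end{equation}
and it satisfies
\begin{equation}\label{eq:wglobal}
\|w_t\|_p\le Ct^{-k-1},\qquad\|w_t\|_2\le Ce^{C/t},\qquad w_t=A_tw_{t/8}.
\end{equation}
The last identity follows from \eqref{eq:H} and the symmetry of $A_t$. The map $t\mapsto w_t$ is continuous from $(0,1]$ to $L^2(X)$. Indeed, for $t'$ near $t$ we have $H_{t'}=P_t^\theta$ with $\theta(\lambda)=\frac t{t'}\kappa(\frac t{t'}\lambda)$, which is close to $\kappa$ in $C^{k+1}$, and \eqref{eq:Tbound} applies.

\medskip
\noindent\emph{Claim 1: With $W:=\{\eta>1/2\}$, we have $\|w_t\|_{L^p(W)}\le Ce^{-c/t}$.}

Let $g\in L^\infty(X)$ vanish outside $W$. Since $S_tg\in\mathscr S_Q$, the equation for $T$ gives
\[
\int w_tg\dm=T\big(\Delta(H_tg-S_tg)\big)-\int f\,(H_tg-S_tg)\dm .
\]
The absolute value of the right side is at most $C\|H_tg-S_tg\|_{k+1,q}\le Ce^{-c/t}\|g\|_q$, by Lemma \ref{lem:truncate}. The claim follows by duality.

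\medskip
\noindent\emph{Claim 2: Every $x_0\in V$ is the center of a ball $B\subset V$ with $\sup_{0<t\le1}\|w_t\|_{\Lip(B)}<\infty$.}

Let $\tau\in[t,2t]$, $h:=|w_{t/8}|$ and $\nu:=(P_\tau\one_V)\,\meas\le\meas$. By Claim 1, \eqref{eq:wglobal} and Lemma \ref{lem:gaffney} with $a=3/4$ and $b=1/2$, there are $c_1,C_1>0$ such that
\[
\int h\,d\nu\le\|h\|_{L^1(W)}+\|h\|_p\,\|P_\tau\one_V\|_{L^q(X\setminus W)}\le Ce^{-c_1/t},\qquad\int h^2\,d\nu\le Ce^{C_1/t}.
\]
Fix $s\in(1,2)$ so close to $1$ that $(2-s)c_1-(s-1)C_1\ge c_1/2$. By symmetry and H\"older's inequality,
\[
\int_VP_\tau(h^s)\dm=\int h^s\,d\nu\le\Big(\int h\,d\nu\Big)^{2-s}\Big(\int h^2\,d\nu\Big)^{s-1}\le Ce^{-c_1/(2t)}.
\]
Next fix $r>0$ so small that $B:=B_r(x_0)\subset V$ and $C_0(K,s)r^2\le c_1/(4s)$. Lemma \ref{lem:lip} yields
\[
\|P_\tau w_{t/8}\|_{\Lip(B)}\le C\,\meas(B)^{-1/s}\,t^{-1/2}e^{-c_1/(4st)}\le M,
\]
with $M$ independent of $t$ and $\tau$. The functions having a representative with $\|\cdot\|_{\Lip(B)}\le M$ form a closed convex subset of $L^1(B)$. This set therefore contains the average $w_t=A_tw_{t/8}$, and Claim 2 is proved.

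\medskip
By Claim 1, $w:=\int_0^1w_t\,dt$ exists in $L^p(V)$. By Claim 2 and the same convexity argument, $w$ is locally Lipschitz on $V$.

Now let $\theta(\lambda):=\kappa(\lambda)/\lambda$. The shifted function $\tilde\theta:=\theta(\cdot+\frac1{10})$ is still supported in $(1,3)$, and $P_1^\theta=P_1^{\tilde\theta}P_{1/10}$. By \eqref{eq:Tbound}, the functional $T\circ P_1^{\tilde\theta}$ is represented by some $\tilde v\in L^2(X)$. Hence $T\circ P_1^\theta$ is represented by $v:=P_{1/10}\tilde v$, which is Lipschitz on bounded sets by \eqref{eq:L2Lip}.

Let $\phi\in\mathscr T(V)$. Then
\[
\int_0^1\Delta H_t\phi\,dt=\int\kappa(\lambda)\,\frac{P_\lambda\phi-\phi}\lambda\,d\lambda=P_1^\theta\phi-\kappa_0\phi .
\]
The map $t\mapsto\Delta H_t\phi$ is Lipschitz on $[0,1]$ for the norm $\|\cdot\|_{k,q}$, since $\|\phi\|_{k+2,q}<\infty$. So the Riemann sums converge in this norm, and we may apply $T$ under the integral. By \eqref{eq:w},
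\[
\kappa_0T(\phi)=T(P_1^\theta\phi)-\int_0^1T(\Delta H_t\phi)\,dt=\int_V(v-w-\kappa_0Gf)\,\phi\dm .
\]
The proposition follows with $u_0:=(v-w)/\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:poisson}]
Under assumption (1) we work in Case I, and under assumption (2) in Case II. Whenever $U\Subset O$ and $O$ is open, there is a cut-off which equals $1$ on $U$ and has support $\Subset O$. In Case II this is Lemma \ref{lem:cutoff}.

Given an open set $U\Subset\Omega$, take such a cut-off with support $Q\Subset\Omega$. Take $k,q$ from the continuity of $T$ on $Q$, and apply Proposition \ref{prop:key} with $f\one_Q$. We find that $T$ is given on $\mathscr T(U)$ by
\[
u_U=u_0-G(f\one_Q)\in L^p(U),
\]
where $u_0$ is locally Lipschitz. By Lemma \ref{lem:dense}(1), $u_U=u_{U'}$ a.e.\ in $U\cap U'$. So these functions define a single function $u$ on $\Omega$. Every $\phi\in\mathscr T(\Omega)$ belongs to some $\mathscr T(U)$, and hence $T$ is given by $u$.

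By the properties of $G$, each point is the center of a ball on which $u$ agrees with a function in $W^{1,2}(X)$. This function can be taken Lipschitz if $f\in L^\infty_{\rm loc}(\Omega)$. By Lemma \ref{lem:dense}(2), equation \eqref{eq:weak} holds on the concentric ball of half the radius.
\end{proof}

\section{Cut-off functions and $L^1$ very weak solutions}\label{sec:L1}

In this section we prove Theorem \ref{thm:criterion}. The main point is to construct a cut-off function from an a priori estimate for harmonic functions.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(a)$\Rightarrow$(b). Composing the functions in (a) with smooth functions, we obtain cut-offs in the sense of Case II which equal $1$ near $x$ and are supported in arbitrarily small balls around $x$. Let $u$ be very weakly harmonic on $\Omega\ni x$, and take such a cut-off with support $Q\Subset\Omega$. Since $\mathscr S_Q\subset\Testc(\Omega)$, Proposition \ref{prop:key} applies to $T(\phi):=\int u\phi\dm$, with $k=0$ and $f=0$. So $\int_V(u-u_0)\phi\dm=0$ for all $\phi\in\D_b(V)$. Lemma \ref{lem:dense}(1), applied with a second cut-off of support $\Subset V$, shows that $u=u_0$ a.e.\ near $x$.

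(b)$\Rightarrow$(c). Functions in $\mathcal H^+(B_R(x))$ are very weakly harmonic, and so are their limits in $L^1(B_R(x))$.

(c)$\Rightarrow$(a). Fix $R>0$ and put
\[
B:=B_R(x),\qquad F:=\{d(\cdot,x)\le R\},\qquad O:=B_{2R}(x),\qquad E:=O\setminus F.
\]
By Lemma \ref{lem:cutoff}, it suffices to find $\psi\in\Test(X)$ with $\psi(x)\ge2/3$ and $\psi\le1/3$ on $E$. If $E$ is empty, \eqref{eq:average} provides such a function. So we assume that $E\neq\emptyset$, and then $\meas(E)>0$.

\medskip
\noindent\emph{Claim 1: There are $r\in(0,R]$ and $M>0$ such that $\|u\|_{L^2(B_r(x))}\le M\|u\|_{L^1(B)}$ for all $u\in\mathcal H^+(B)$.}

Otherwise there are $v_j\in\mathcal H^+(B)$ with $\|v_j\|_{L^1(B)}=1$ and $\|v_j\|_{L^2(B_{R/j}(x))}\ge4^j$. Then $v:=\sum_j2^{-j}v_j$ is not square integrable near $x$. By (c), however, $v\in L^p(B')$ for some $p>1$ and some ball $B'\subset B$ around $x$. By dominated convergence, $\Delta v=0$ in $\D'(B')$. So $v$ is bounded near $x$ by Theorem \ref{thm:main}(1), a contradiction.

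\medskip
Let $h\ge0$ be bounded, vanish outside $E$, and satisfy $\int h\dm=1$. Put $U_t:=\int_0^tP_sh\,ds$. The constants below do not depend on $h$.

\medskip
\noindent\emph{Claim 2: $\|U_t\|_{L^2(B_r(x))}\le C$ for $0\le t\le1$.}

The function $P_1\one_E$ is positive at some point. So $P_1\one_E\ge c>0$ on $B$, by \eqref{eq:harnack}. Let $\mathcal W$ be the space of $z\in W^{1,2}(X)$ vanishing a.e.\ outside $B$. For $z\in\mathcal W$, the symmetry of $P_1$ gives $\int zP_1z\dm\le\int z^2P_1\one_B\dm\le(1-c)\|z\|_2^2$. Hence, by the spectral theorem,
\[
c\|z\|_2^2\le\int z(z-P_1z)\dm\le\int|\nabla z|^2\dm .
\]
Also $\|P_1h\|_2\le C$, by \eqref{eq:L2Lip} and duality. Therefore the functional $\int(\frac12|\nabla z|^2-zP_1h)\dm$ has a unique minimizer $z$ in $\mathcal W$, and $\|z\|_2\le C$. Comparison with $|z|$ shows that $z\ge0$.

Since $\Delta U_1=P_1h-h$ and $h=0$ on $B$, we have $U_1+z\in\mathcal H^+(B)$. Moreover $\|U_1+z\|_{L^1(B)}\le C$ and $0\le U_t\le U_1+z$. Now Claim 2 follows from Claim 1.

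\medskip
Take $\zeta\in\Lip_c(B_r(x))$ with $0\le\zeta\le1$ and $\zeta(x)=1$. Put $I_0(t):=\int_{B_r(x)}U_t^2\dm$, and $I_j(t):=\int\zeta^{2j}U_t^2\dm$ for $j\ge1$. On $B$ we have $\partial_tU_t=\Delta U_t$. So, for $j\ge1$,
\[
I_j'=-2\int\zeta^{2j}|\nabla U_t|^2\dm-4j\int\zeta^{2j-1}U_t\ip{\nabla\zeta}{\nabla U_t}\dm\le2j^2\Lip(\zeta)^2I_{j-1}.
\]
As $I_j(0)=0$ and $I_0\le C$, it follows that $I_3(t)\le Ct^3$ for $t\le1$.

Let $\psi_t:=t^{-1}\int_0^tP_s(\zeta^3)\,ds$, which belongs to $\Test(X)$ by \eqref{eq:average}. Then
\[
\int h\psi_t\dm=\frac1t\int\zeta^3U_t\dm\le C\sqrt t .
\]
Since $h$ is arbitrary, $E$ is open and $\psi_t$ is continuous, we get $\psi_t\le C\sqrt t$ on $E$. On the other hand, $\psi_t(x)\to1$ as $t\to0$. So we can take $\psi=\psi_t$ with $t$ small.
\end{proof}

\section{Sharpness of the integrability on Gaussian spaces}\label{sec:gauss}

Both of our examples use the following fact. Let $\meas$ be a log-concave probability measure on $\ell^2$ whose support $X$ lies in no proper closed affine subspace. Ambrosio--Savar\'e--Zambotti \cite{ASZ09} proved that the form $\int\ip{D\phi}{D\psi}\dm$ on $C_b^1(\ell^2)$ is closable, and that its semigroup is the gradient flow of the relative entropy in the sense of the evolution variational inequality. By \cite[Theorem 5.1]{AGS14}, it follows that $(X,|\cdot|,\meas)$ is an $RCD(0,\infty)$ space and that the closure of this form is its canonical Dirichlet form. A product of Gaussian measures with summable variances at most $1$ gives an $RCD(1,\infty)$ space, by the stability theorem of \cite{AGS14} applied to its finite dimensional projections.

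Finite dimensional Green functions were used in \cite{BG12} to disprove Harnack inequalities. We use them too, with two different variances in each block of coordinates.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We first construct one block. Fix $j\ge1$ and put $\eps:=2^{-j-1}$. Let $a\ge1/\eps$ be a large number, to be chosen below, and let $n:=\lceil\eps a\rceil$. Then $n+1\le3\eps a\le a$. On $\R^n\times\R$, with coordinates $(z,y)$, consider the operator
\[
L:=\Delta_z-a\,z\cdot\nabla_z+\partial_y^2-2a\,y\,\partial_y
\]
and its invariant Gaussian measure $\gamma_j$. The total variance of $\gamma_j$ is at most $(n+1)/a\le3\eps$.

By Mehler's formula, the heat kernel of $L$ with respect to $\gamma_j$, with pole at $(0,2)$, is
\[
k_t(z,y)=(1-\rho)^{-\frac n2}(1-\rho^2)^{-\frac12}\exp\Big(4a-\frac{a\rho|z|^2}{2(1-\rho)}-\frac{a(2-\rho y)^2}{1-\rho^2}\Big),\qquad\rho:=e^{-2at}.
\]
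The resolvent kernel $g:=\int_0^\infty e^{-2t}k_t\,dt$ has $\int g\,d\gamma_j=1/2$. Away from the pole it is smooth and solves $Lg=2g$. For $|y|\le1$, since $n+1\le a$,
\[
k_t(z,y)\le(1-\rho)^{-\frac a2}\exp\Big(4a-\frac a{2(1-\rho)}\Big)\le e^{4a},
\]
and so $g\le e^{4a}$ there. At the origin, for $\eps/40\le\rho\le\eps/20$,
\[
k_t(0,0)\ge\exp\Big(\frac{n\rho}2-\frac{4a\rho^2}{1-\rho^2}\Big)\ge\exp\Big(a\rho\big(\frac\eps2-5\rho\big)\Big)\ge e^{a\eps^2/160}.
\]
These values of $\rho$ correspond to a time interval of length $(\log2)/(2a)$, which lies in $(0,1)$ for large $a$. Hence $g(0,0)\ge e^{a\eps^2/200}$ for all large $a$.

Put $M:=e^{a\eps^2/400}$. By \eqref{eq:Phi}, we can choose $a$ such that
\begin{equation}\label{eq:choice}
g(0,0)\ge M^2,\qquad M\ge2^j,\qquad\Phi(e^{4a})\le Me^{4a}.
\end{equation}
We denote the resulting objects by $a_j,n_j,g_j,M_j$.

Identify $\ell^2$ with $\R\oplus\bigoplus_{j\ge1}(\R^{n_j}\times\R)$, and write $x=(x_0,(z_j,y_j)_{j\ge1})$. Let $\meas$ be the product of the standard Gaussian measure in $x_0$ and the measures $\gamma_j$. The variances are positive, summable and at most $1$. So $\meas$ has full support in $\ell^2$ and defines an $RCD(1,\infty)$ space. On $B$, put
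\[
v_j(x):=M_j^{-1}(1-x_0^2)\,g_j(z_j,y_j),\qquad u:=\sum_{j\ge1}2^{-j}v_j .
\]
Extend $v_j$ to a $C_c^\infty$ function of the variables $(x_0,z_j,y_j)$. Gaussian integration by parts shows that $v_j\in D(\Delta)$, and that $\Delta$ acts on it as $\partial_{x_0}^2-x_0\partial_{x_0}+L$. Since $(\partial_{x_0}^2-x_0\partial_{x_0})(1-x_0^2)=-2(1-x_0^2)$, we have $\Delta v_j=0$ on $B$. Thus the partial sums of $u$ belong to $\mathcal H^+(B)$ and increase on $B$. Property (ii) follows by dominated convergence.

On $B$ we have $0\le v_j\le g_j\le e^{4a_j}$. By convexity and \eqref{eq:choice}, $\Phi(v_j)\le M_jv_j\le g_j$ on $B$. Using convexity again, we get
\[
\int_B\Phi(u)\dm\le\sum_j2^{-j}\int_B\Phi(v_j)\dm\le\frac12 .
\]
Likewise $\int_Bu\dm\le1/2$. This proves (i).

Let $x\in B$ have only finitely many nonzero coordinates. By \eqref{eq:choice}, $2^{-j}v_j(x)\ge1-x_0^2>0$ for all large $j$, so $u(x)=+\infty$. Such points are dense in $B$, and $u$ is lower semicontinuous. Hence $\{u>\lambda\}$ is open and dense in $B$ for every $\lambda$. As $\meas$ has full support, this proves (iii).
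\end{proof}

\section{A remark on local compactness}\label{sec:cone}

We now prove Proposition \ref{prop:cone}. The space will be the positive cone of $\ell^2$, with a measure for which the heat flow rotates the high coordinates into the low ones and almost preserves the norm. The underlying sequence of slowly turning vectors is inspired by Hundal's example for alternating projections \cite{Hun04}.

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Let $(e_l)_{l\ge1}$ be the standard basis of $\ell^2$. Divide the quarter circle from $e_l$ to $e_{l+1}$ into $2^l$ equal arcs, and list all the endpoints in order as $v_1=e_1,v_2,\dots$. The angle $\delta_k$ between $v_k$ and $v_{k+1}$ satisfies $\delta_k\le\pi/4$ and $\sum_k\delta_k^2<\infty$. Let $\Gamma_k$ be the convex cone generated by $v_1,\dots,v_k$, and let $d_k$ be the distance from $\Gamma_k$. If $v_k$ lies on the $l$-th quarter circle, then $\Gamma_k$ is the product of $[0,\infty)^{l-1}$ and the planar sector between $e_l$ and $v_k$.

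Define recursively
\[
\eps_1:=1,\qquad b_k:=\sum_{j\le k}\eps_j^{-1},\qquad s_k:=2^{-k}/b_k,\qquad\eps_{k+1}:=e^{-1/s_k^2}.
\]
Then $s_k\le2^{-k}$ and $\eps_{k+1}\le\eps_k/2$. Put $t_k:=\sum_{j\ge k}s_j\le1$. Let $\meas$ be the law of $\sum_j\eps_jZ_jv_j$, where the $Z_j$ are independent exponential variables of mean $1$. It is log-concave, as a weak limit of linear images of log-concave measures \cite{Bor74}. Its support is
\[
X=\{x\in\ell^2:\ x_i\ge0\text{ for all }i\}.
\]
So $X$ is an $RCD(0,\infty)$ space. No point $x$ has a compact neighborhood, as the sequences $(x+re_l)_l$ show. We verify condition (a) in three steps.

\medskip
\noindent\emph{Step 1: linear functions.} For $0\le\phi\in C_b^1(\ell^2)$, integration by parts in $Z_j$ gives $\int\partial_{v_j}\phi\dm\le\eps_j^{-1}\int\phi\dm$. A unit vector $e\in\Gamma_k$ is a combination of $v_1,\dots,v_k$ with coefficients in $[0,1]$, since $\ip{v_i}{v_j}\ge0$. So the function $\ell_e:=\ip{\cdot}{e}$ satisfies
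\[
\int\ip{\nabla\ell_e}{\nabla\phi}\dm\le b_k\int\phi\dm .
\]
By density and the Markov property, this holds for all nonnegative $\phi\in W^{1,2}(X)$. Take $\phi=P_sg$ with $0\le g\in L^2(X)$, and integrate in $s$. By continuity we obtain, everywhere on $X$,
\begin{equation}\label{eq:linear}
P_t\ell_e\ge\ell_e-b_kt .
\end{equation}

\medskip
\noindent\emph{Step 2: the norm of the tail.} Fix $n$ and put $\varrho(y):=(\sum_{i\ge n}y_i^2)^{1/2}$. Let $k$ be so large that $e_n\in\Gamma_k$. Let $\varrho_k$ be the supremum of $\ell_e$ over all unit vectors $e\in\Gamma_k$ orthogonal to $e_1,\dots,e_{n-1}$. Then $\varrho_k\le\varrho$, and both functions are $1$-Lipschitz.

Any point of $\Gamma_{k+1}$ is moved into $\Gamma_k$ by rotating its planar component through an angle at most $\delta_k$. Hence $\varrho_k\ge(\cos\delta_k)\varrho$ on $\Gamma_{k+1}$. Together with \eqref{eq:linear}, this gives on $X$
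\[
P_t\varrho\ge\varrho_k-b_kt\ge(\cos\delta_k)\varrho-2d_{k+1}-b_kt .
\]
Let $\lambda\in[1,2]$, take $t=\lambda s_k$, and apply $P_{\lambda t_{k+1}}$. Then
\begin{equation}\label{eq:recursion}
P_{\lambda t_k}\varrho\ge(\cos\delta_k)P_{\lambda t_{k+1}}\varrho-2P_{\lambda t_{k+1}}d_{k+1}-2^{1-k}.
\end{equation}
Let $Q\subset X$ be bounded. Since $\|d_k\|_2\le\sqrt2\sum_{j>k}\eps_j\le3\eps_{k+1}$, estimate \eqref{eq:L2Lip} gives
\[
\sup_QP_{\lambda t_k}d_k\le Ce^{C/s_k-1/s_k^2}\le C2^{-k}.
\]
We iterate \eqref{eq:recursion} and use that $P_t\varrho\to\varrho$ pointwise as $t\to0$. It follows that
\begin{equation}\label{eq:tail}
P_{\lambda t_k}\varrho\ge\Big(\prod_{j\ge k}\cos\delta_j\Big)\varrho-C2^{-k}=\varrho-o(1)\quad\text{on }Q.
\end{equation}
Here and below $o(1)\to0$ as $k\to\infty$, uniformly on $Q$ and in $\lambda\in[1,2]$.

\medskip
\noindent\emph{Step 3: the cut-off.} Put $\Theta(y):=(y_1,\dots,y_{n-1},\varrho(y))$. Its components are nonnegative, and $|\Theta(y)|=|y|$. Let $t=\lambda t_k$ and $y\in Q$. By \eqref{eq:linear} and \eqref{eq:tail}, we have $P_t\Theta(y)\ge\Theta(y)-o(1)$ in each component. By \eqref{eq:W2},
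\[
P_t(|\cdot|^2)(y)^{1/2}=W_2(\mu_{t,y},\delta_0)\le|y|+W_2(\mu_{t,0},\delta_0)=|y|+o(1).
\]
Therefore
\begin{equation}\label{eq:Theta}
\int|\Theta-\Theta(y)|^2\,d\mu_{t,y}=P_t(|\cdot|^2)(y)+|y|^2-2\,\Theta(y)\cdot P_t\Theta(y)\le o(1).
\end{equation}

Now let $x\in X$ and $R>0$. Choose $n$ so that $\varrho(x)<R/4$, and put
\[
Q:=B_{2R}(x),\qquad\zeta(y):=\big(1-2|\Theta(y)-\Theta(x)|/R\big)^+ .
\]
Then $\zeta(x)=1$. Since $|y-x|\le|\Theta(y)-\Theta(x)|+2\varrho(x)$, the function $\zeta$ vanishes outside $B_R(x)$. By \eqref{eq:average} and \eqref{eq:Theta}, the functions $A_{t_k}\zeta$ belong to $\Test(X)$ and converge to $\zeta$ uniformly on $Q$. Lemma \ref{lem:cutoff} now gives $\eta\in\Testc(B_{2R}(x))$ with $\eta(x)=1$. This is condition (a).
\end{proof}

\end{document}
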